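\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsfonts}
\usepackage[a4paper,margin=2.9cm]{geometry}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}[proposition]{Definition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}
\numberwithin{equation}{section}

\DeclareMathOperator{\ord}{ord}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\hH}{\mathcal{H}}
\newcommand{\cZ}{\mathcal{Z}}

\title[When does a projection mean determine a convex body?]
{When does a projection mean determine a convex body? An arithmetical approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 52A20; Secondary 33C55, 44A12, 11P21}
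\keywords{convex body, projection mean, Minkowski endomorphism, spherical harmonic, multiplier transformation, $2$-adic valuation}

\begin{document}

\begin{abstract}
We study Goodey's problem of deciding when a convex body in $\R^d$ can be recovered from the Minkowski average of its $k$-dimensional projections, $2\le k\le d-1$. This is known to fail for $k=2$ and $d=14$. We solve the problem, for all $k$, in asymptotically at least half of the even dimensions, among them all powers of two: there the body is always determined. In an arbitrary dimension we prove the same whenever $d-k$ is odd or $d\le 4k$, and we show that at most $O(d/\log d)$ values of $k$ are exceptional. Even in an exceptional case only one term of the harmonic expansion of the support function is lost, so that polytopes are always determined. Whether $k=2$, $d=14$ is the only exception remains open.
\end{abstract}

\maketitle

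\section{Introduction}

Let $\K^d$ be the set of convex bodies, that is, of non-empty compact convex sets, in $\R^d$, $d\ge3$. We write $\langle\cdot,\cdot\rangle$ for the euclidean inner product and $S^{d-1}$ for the unit sphere. A body $K\in\K^d$ is determined by its \emph{support function} $h_K(u)=\max\{\langle x,u\rangle: x\in K\}$, and the Minkowski sum of bodies corresponds to the sum of their support functions. By $G(d,k)$ we denote the Grassmannian of $k$-dimensional linear subspaces, by $dL$ its rotation invariant probability measure, and by $K|L$ the orthogonal projection of $K$ onto $L\in G(d,k)$.

\begin{definition}
Let $1\le k\le d-1$. The \emph{$k$-th projection mean} of $K\in\K^d$ is the convex body $P_kK$ given by
\[
h_{P_kK}(u)=\int_{G(d,k)}h_{K|L}(u)\,dL,\quad u\in S^{d-1}.
\]
\end{definition}

The operator $P_k:\K^d\to\K^d$ is continuous and Minkowski additive, and it commutes with rotations. Its study goes back to Schneider \cite{schneider77}. The body $P_1K$ depends only on the width function and the Steiner point of $K$, so $P_1$ is not injective. For $k\geq 2$ it is natural to ask whether $P_kK$ determines $K$. Spriestersbach \cite{spriestersbach} proved that it does for $k=d-1$. Goodey then took up the problem for general $k$ and found that the answer depends on the dimension.

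\begin{known}[\cite{goodey,goodey.jiang}]\label{t:known}
Let $2\le k\le d-1$. The operator $P_k$ is injective if $k\ge d/2$ or $k=3$. The operator $P_2$ is injective if and only if $d\ne14$.
\end{known}

Kiderlen \cite{kiderlen} showed that $P_k$ is injective on centrally symmetric bodies if $k$ is even, and on bodies of constant width if $k\geq 3$ is odd. He also showed that two different projection means of orders at least two together determine the body. As far as we know, later work (see \cite{gkw} and the references therein) has widened the range $k\ge d/2$ only to about $k\ge d/3$, and the general question has stayed open, cf.\ \cite{gkw.abstract}. In particular, in a large dimension it was undecided for a positive proportion of the orders $k$.

Our first result settles the problem in infinitely many dimensions.

\begin{theorem}\label{t:even}
Let $d\geq 4$ be even and assume that
\begin{equation}\label{e:condition}
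2^{j+2}\ \text{ does not divide }\ d+2j\quad\text{for any } j\ge1.
\end{equation}
Then $P_k$ is injective on $\K^d$ for every $2\le k\le d-1$.
\end{theorem}

Condition \eqref{e:condition} holds for all powers of two and, asymptotically, for at least half of the even numbers (see Remark \ref{r:density}). For $d=14$ it fails at $j=1$. In an arbitrary dimension we have the following two criteria.

\begin{theorem}\label{t:parity}
Let $2\le k\le d-1$. Then $P_k$ is injective on $\K^d$ in each of the following cases:
\begin{enumerate}
\item $d-k$ is odd;
\item $d\le4k$.
\end{enumerate}
\end{theorem}

This leaves about $d/8$ orders. We call $k\in\{2,\dots,d-1\}$ \emph{exceptional} in dimension $d$ if $P_k$ is not injective on $\K^d$. The next result shows that, in every large dimension, almost no order is exceptional.

\begin{theorem}\label{t:count}
There is an absolute constant $C$ such that the number of exceptional orders in dimension $d$ is at most $Cd/\log d$. For every $\delta>0$, the number of exceptional orders with $4k\le(1-\delta)d$ is at most $C_\delta\, d^{14/15}$, where $C_\delta$ depends only on $\delta$.
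\end{theorem}

We can also say exactly what is lost when an exception occurs.

\begin{theorem}\label{t:kernel}
Let $k$ be exceptional in dimension $d$. Then there is a unique $n\ge k+3$, with $n-k$ odd, such that two convex bodies $K,K'$ satisfy $P_kK=P_kK'$ if and only if $h_K-h_{K'}$ is a spherical harmonic of degree $n$.
\end{theorem}

\begin{corollary}\label{c:polytope}
For all $d\geq 3$ and $2\le k\le d-1$, every polytope in $\R^d$ is determined among all convex bodies by its $k$-th projection mean.
\end{corollary}

We stress that we do not obtain the complete list of exceptional pairs $(k,d)$. In particular, we do not decide whether $(2,14)$ is the only one.

As in the papers quoted above, the starting point is that $P_k$ acts on spherical harmonics by multipliers, and that it is injective precisely when none of them vanishes. The multipliers are alternating sums, and for $d>4k$ they take both signs, so positivity alone cannot give the results. We use two other tools. The first is the $2$-adic valuation of the terms of these sums. Congruences modulo powers of two were used for a similar purpose by Kallus \cite{kallus}. The second is a count of the vanishing multipliers, viewed as lattice points which are forced to lie on algebraic curves. Here we sort consecutive points by their difference, an idea which goes back to Jarn\'ik \cite{jarnik}.

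The paper is organized as follows. Section \ref{s:harm} collects what we need on spherical harmonics. In Section \ref{s:mult} we describe the multipliers of $P_k$ by a generating function and by two recurrences. Section \ref{s:arith} contains the $2$-adic arguments, which give Theorem \ref{t:even} and the first part of Theorem \ref{t:parity}. In Section \ref{s:sign} we determine the sign pattern of the multipliers, and deduce the second part of Theorem \ref{t:parity}, Theorem \ref{t:kernel} and Corollary \ref{c:polytope}. Theorem \ref{t:count} is proved in the last section.

\section{Spherical harmonics in $S^{d-1}$}\label{s:harm}

The facts in this section are classical, see \cite[Chapter 3]{groemer} and \cite[Section 4.7]{szego}. Let $\hH_n$ be the space of spherical harmonics of degree $n$ on $S^{d-1}$ and $\pi_n$ the orthogonal projection of $L^2(S^{d-1})$ onto $\hH_n$. A continuous function $f$ is determined by the sequence $(\pi_nf)_{n\ge0}$.

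We denote by $G_n$ the \emph{Legendre polynomial} of dimension $d$ and degree $n$, that is, the Gegenbauer polynomial of index $(d-2)/2$ normalized by $G_n(1)=1$. It satisfies $|G_n|\le1$ on $[-1,1]$. For $Y\in\hH_n$ and $u\in S^{d-1}$, the mean value of $Y$ over the parallel $\{v\in S^{d-1}:\langle u,v\rangle=r\}$ equals $G_n(r)Y(u)$.

For $n\ge1$ we have
\begin{gather}
(2n+d-2)\,rG_n=(n+d-2)G_{n+1}+nG_{n-1},\label{e:three}\\
(1-r^2)G_n'=n(G_{n-1}-rG_n)=(n+d-2)(rG_n-G_{n+1}).\label{e:der}
\end{gather}
If $\sigma$ is the first coordinate of a uniformly distributed point of $S^{d-2}$, then Laplace's integral reads
\begin{equation}\label{e:laplace}
G_n(r)=\E\bigl(r+i\sqrt{1-r^2}\,\sigma\bigr)^n.
\end{equation}
Finally, for $n=2m+\epsilon$ with $\epsilon\in\{0,1\}$, there is a constant $g_n\ne0$ with
\begin{equation}\label{e:hyper}
G_n(r)=g_n\,r^{\epsilon}\sum_{j=0}^m(-1)^j\binom mj r^{2j}\prod_{l=0}^{j-1}\frac{n+\epsilon+d-2+2l}{2\epsilon+1+2l}.
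\end{equation}

\section{The operator $P_k$ as a multiplier transformation}\label{s:mult}

From now on $2\le k\le d-1$, and the dimension $d$ is omitted from the notation. Let $r\in[0,1]$ be a random variable such that $r^2$ has the beta distribution with parameters $k/2$ and $(d-k)/2$. We set
\[
\mu_n(k):=\E\bigl[rG_n(r)\bigr],\qquad
I(k,n):=\int_0^1G_n(t)\rho_k(t)\,dt,\qquad \rho_k(t):=t^k(1-t^2)^{(d-k-2)/2}.
\]
Thus $|\mu_n(k)|\le1$, and $\mu_n(k)$ is $I(k,n)$ times a positive factor independent of $n$. The following fact is well known (cf.\ \cite{goodey}). We recall its short proof.

\begin{proposition}\label{p:mult}
For every $K\in\K^d$ and $n\ge0$ we have $\pi_nh_{P_kK}=\mu_n(k)\,\pi_nh_K$. The operator $P_k$ is injective if and only if $\mu_n(k)\ne0$ for all $n$.
\end{proposition}

\begin{proof}
Fix $u\in S^{d-1}$ and, for a random $L\in G(d,k)$, write $u|L=rv$ with $v\in S^{d-1}$. Then $r$ has the distribution above, $\langle u,v\rangle=r$, and $h_{K|L}(u)=rh_K(v)$. By invariance under the rotations fixing $u$, the vector $v$ is, given $r$, uniformly distributed on its parallel. Averaging over a parallel is a self-adjoint operator which acts on $\hH_n$ as multiplication by $G_n(r)$. This gives the formula, and the injectivity if no multiplier vanishes.

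If $\mu_n(k)=0$ and $Y\in\hH_n\setminus\{0\}$, then $1+tY$ is a support function for small $t\neq 0$. The corresponding body has the same projection mean as the unit ball.
\end{proof}

Next we compute a generating function of the multipliers. Let $R$ be the norm of a standard Gaussian vector in $\R^d$, and put $a_n:=\E R^{n+1}$. Let $T$ have the beta distribution with parameters $(k-1)/2$ and $(d-k)/2$. We define
\[
\Phi_k(x):=\int_0^\infty t^ke^{-(t-x)^2/2}\,dt,\qquad \Theta(w):=\E\,e^{wT},\qquad c_k:=\frac{2^{1-k/2}}{\Gamma(k/2)}.
\]

\begin{lemma}\label{l:gen}
For every $x\in\C$,
\begin{equation}\label{e:gen}
\sum_{n\ge0}a_n\mu_n(k)\frac{x^n}{n!}=c_k\,\Phi_k(x)\,\Theta(x^2/2).
\end{equation}
\end{lemma}

\begin{proof}
Let $X$, $X'$ and $\sigma$ be independent, where $X$ and $X'$ are the norms of standard Gaussian vectors in $\R^k$ and $\R^{d-k}$. We may take $R=\sqrt{X^2+X'^2}$ and $r=X/R$, and then $r$ and $R$ are independent. By \eqref{e:laplace},
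\[
a_n\mu_n(k)=\E\bigl[XR^nG_n(X/R)\bigr]=\E\bigl[X(X+iX'\sigma)^n\bigr].
\]
Since $|X+iX'\sigma|\le R$, we can sum under the expectation. So the left-hand side of \eqref{e:gen} equals $\E[Xe^{xX}]\,\E[e^{ixX'\sigma}]$.

The first factor is $c_ke^{x^2/2}\Phi_k(x)$. For the second one, $X'$ is distributed as $\sqrt{1-T}$ times the norm of an independent standard Gaussian vector in $\R^{d-1}$. Hence $X'\sigma$ is distributed as $\sqrt{1-T}$ times an independent standard Gaussian variable, and the second factor is $\E\,e^{-(1-T)x^2/2}=e^{-x^2/2}\Theta(x^2/2)$.
\end{proof}

As a consequence, half of the multipliers are always positive. This accounts for the results of Kiderlen \cite{kiderlen} on symmetric bodies and bodies of constant width.

\begin{corollary}\label{c:pos}
If $n\le k+1$, or if $n-k$ is even, then $\mu_n(k)>0$.
\end{corollary}

\begin{proof}
Integration by parts gives $\Phi_j'=j\Phi_{j-1}$ for $j\ge1$, and $\Phi_0'(x)=e^{-x^2/2}$. So the Taylor coefficients of $\Phi_k$ of the orders $0,\dots,k+1$ are positive, and those of the orders $k+2,k+4,\dots$ vanish. The function $\Theta(x^2/2)$ is even, and its coefficients of even order are positive. The claim follows from \eqref{e:gen}.
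\end{proof}

We also need two recurrences, one in the degree and one in the order. For $n\ge2$ let
\begin{gather*}
A_n:=\frac{(n+d-2)(n+d-1)(n+d+1)}{(2n+d-2)(2n+d)},\qquad
C_n:=\frac{n(n-1)(n-3)}{(2n+d-2)(2n+d-4)},\\
B_n:=k-\frac d4+\frac{(d^2-4)(d-4)}{4(2n+d)(2n+d-4)},\qquad
D_n:=(k+1)(n+k-1)+\frac{n(n-3)(n+d-3)}{2n+d-4}.
\end{gather*}

\begin{lemma}\label{l:rec}
For $n\ge2$,
\begin{equation}\label{e:nstep}
A_nI(k,n+2)=B_nI(k,n)+C_nI(k,n-2).
\end{equation}
If moreover $k\le d-3$, then
\begin{equation}\label{e:kstep}
(k-1)(d-k-2)\,I(k+2,n)=D_nI(k,n)+(2n+d-2)\,C_nI(k,n-2).
\end{equation}
\end{lemma}

\begin{proof}
The function $t^{k+1}(1-t^2)^{(d-k)/2}G_n(t)$ vanishes at $0$ and $1$. By \eqref{e:der} and \eqref{e:three}, its derivative is
\begin{multline*}
\rho_k\Bigl[(k+1)G_n+t\bigl((1-t^2)G_n'-(d+1)tG_n\bigr)\Bigr]\\
=\rho_k\Bigl[(k+1)G_n+\frac{n(n-3)\,tG_{n-1}-(n+d-2)(n+d+1)\,tG_{n+1}}{2n+d-2}\Bigr].
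\end{multline*}
We expand $tG_{n\pm1}$ by \eqref{e:three} and integrate over $[0,1]$. This gives \eqref{e:nstep}, with the coefficient
\[
k+1+\frac{n(n-3)(n+d-3)}{(2n+d-2)(2n+d-4)}-\frac{(n+1)(n+d-2)(n+d+1)}{(2n+d-2)(2n+d)}
\]
in front of $I(k,n)$. Decomposing into partial fractions in $n$, we see that it equals $B_n$.

For $k\le d-3$, the function $t^{k+1}(1-t^2)^{(d-k-2)/2}\bigl[(n+k-1)G_n-ntG_{n-1}\bigr]$ also vanishes at $0$ and $1$. We differentiate it, using the first formula in \eqref{e:der} for $G_n$, the second one for $G_{n-1}$, and $\rho_{k+2}=\rho_kt^2/(1-t^2)$. The result is
\[
(k+1)(n+k-1)\rho_kG_n+n(n-3)\rho_k\,tG_{n-1}-(k-1)(d-k-2)\rho_{k+2}G_n.
\]
Expanding $tG_{n-1}$ and integrating, we obtain \eqref{e:kstep}.
\end{proof}

\section{Arithmetical properties of the multipliers}\label{s:arith}

Let $n=2m+\epsilon$, $\epsilon\in\{0,1\}$. Since $\E r^{s+2}=\frac{k+s}{d+s}\,\E r^s$, formula \eqref{e:hyper} shows that $\mu_n(k)$ is a non-zero multiple of $1+t_1+\dots+t_m$, where
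\begin{equation}\label{e:terms}
t_j=(-1)^j\binom mj\prod_{l=0}^{j-1}\frac{(n+\epsilon+d-2+2l)(k+1+\epsilon+2l)}{(2\epsilon+1+2l)(d+1+\epsilon+2l)}.
\end{equation}
For instance, for $k=2$, $d=14$ and $n=5$ the sum is $1-3+2=0$, which is Goodey's exception.

We write $\ord q$ for the exponent of $2$ in a non-zero rational number $q$. If $\ord t_j\ge1$ for all $1\le j\le m$, then $1+t_1+\dots+t_m$ is a quotient of two odd integers, and so $\mu_n(k)\ne0$. By Proposition \ref{p:mult} and Corollary \ref{c:pos}, injectivity follows once this is checked for all $n$ with $n-k$ odd.

\begin{proof}[Proof of Theorem \ref{t:parity}(1)]
Let $n-k$ be odd. Then $k+1+\epsilon$ is even and, since $d-k$ is odd, $d+1+\epsilon$ is odd. So every factor of the product in \eqref{e:terms} has an even numerator and an odd denominator, and $\ord t_j\ge j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:even}]
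By Theorem \ref{t:parity}(1) we may assume that $k$ is even, and then we only need to consider $n=2m+1$. Put
\[
a=m+d/2,\qquad b=k/2+1,\qquad c=d/2+1,
\]
and $(x)_j=x(x+1)\cdots(x+j-1)$. Then \eqref{e:terms} becomes
\[
t_j=(-1)^j\binom mj\frac{2^j\,(a)_j\,(b)_j}{3\cdot5\cdots(2j+1)\,(c)_j},
\]
and \eqref{e:condition} says that $\ord(c+l)\le l+1$ for all $l\ge0$.

Let $j\ge2$, and choose $l_0\in\{0,\dots,j-1\}$ for which $\ord(c+l_0)$ is largest. For the other indices $l$ in this range we have $\ord(c+l)\le\ord(l-l_0)$. Moreover, $\prod_{l\ne l_0}|l-l_0|=l_0!\,(j-1-l_0)!$ divides $j!$. Therefore $\ord\,(c)_j\le j+\ord j!$. Since $j!$ divides both $(a)_j$ and $(b)_j$, we get
\[
\ord t_j\ge j+2\ord j!-(j+\ord j!)=\ord j!\ge1.
\]

It remains to consider $t_1=-2mab/(3c)$. If $c$ is odd, then $\ord t_1\ge1$. If $c$ is even, then $\ord c=1$ and $ma=m(m+c-1)$ is even, so again $\ord t_1\ge1$.
\end{proof}

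\begin{remark}\label{r:density}
Let $d=2^s$, $s\geq 2$. If $j<d/2$, then $\ord(d/2+j)=\ord j<j$. If $j\ge d/2$, then $d/2+j\le2j\le2^j$. So \eqref{e:condition} holds.

In general, for a given $j$ at most $N/2^{j+2}+1$ numbers $d\le N$ violate \eqref{e:condition}, and only $O(\log N)$ values of $j$ can occur. Hence at least $N/4-O(\log N)$ of the even numbers $d\le N$ satisfy \eqref{e:condition}.
\end{remark}

\section{Sign changes of the multipliers of $P_k$}\label{s:sign}

In this section we study the first multiplier which fails to be positive.

\begin{definition}
We denote by $\nu(k)$ the smallest $n$ with $\mu_n(k)\le0$, and we set $\nu(k)=\infty$ if there is no such $n$.
\end{definition}

By Corollary \ref{c:pos}, if $\nu(k)$ is finite, then $\nu(k)-k$ is odd and $\nu(k)\ge k+3\ge5$.

\begin{proposition}\label{p:sign}
\hfill
\begin{enumerate}
\item If $d\le4k$, then $\nu(k)=\infty$.
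\item If $\nu=\nu(k)$ is finite, then $(-1)^{j+1}\mu_{\nu+2j}(k)>0$ for all $j\ge1$. In particular, $\mu_\nu(k)$ is the only multiplier of $P_k$ which can vanish.
\item If $k\le d-3$, then $\nu(k+2)\ge\nu(k)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Assume that $\nu=\nu(k)$ is finite, and apply \eqref{e:nstep} with $n=\nu-2\ge3$. Since $A_n>0$ and $C_n\ge0$, while $I(k,\nu-2)$ and $I(k,\nu-4)$ are positive, we get $B_{\nu-2}\le0$.

If $d\le4k$, then $B_n>0$ for all $n\ge3$. Indeed, for $d\ge5$ the last term of $B_n$ is positive, for $d=4$ we have $B_n=k-1$, and for $d=3$ we have $B_n\ge\frac54-\frac1{36}$. This proves (1).

So $d>4k\geq 8$, and $B_n$ is strictly decreasing in $n$. For $n\ge\nu$ we thus have $B_n<0<C_n$. Starting from $I(k,\nu-2)>0\geq I(k,\nu)$, we obtain (2) from \eqref{e:nstep} by induction.

For $n\ge5$ all the coefficients in \eqref{e:kstep} are positive. Hence $I(k+2,n)>0$ for $5\le n<\nu(k)$, and (3) follows.
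\end{proof}

\begin{proof}[Proof of Theorems \ref{t:parity}(2) and \ref{t:kernel}]
By Proposition \ref{p:mult}, they follow from parts (1) and (2) of Proposition \ref{p:sign}, respectively.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:polytope}]
Let $K$ be a polytope and $P_kK'=P_kK$. We may assume that $k$ is exceptional, so that $Y:=h_{K'}-h_K\in\hH_n$ for some $n\ge5$. Extend $Y$ to $\R^d\setminus\{0\}$ as a function homogeneous of degree one. On a dense open set $h_K$ is locally linear, so there $Y$ is locally convex. By continuity, the Laplacian of $Y$ is nonnegative everywhere. On the sphere this Laplacian equals $-(n-1)(n+d-1)Y$. Thus $Y\le0$ and, since $Y$ has mean value zero, $Y=0$.
\end{proof}

The next result shows that, for $k\geq 3$, the range in Proposition \ref{p:sign}(1) cannot be enlarged, and it bounds the position of the first sign change.

\begin{proposition}\label{p:bound}
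There is an absolute constant $\gamma$ such that, for $k\ge3$ and $d>4k$,
\[
\nu(k)\le20\,d\,\exp\Bigl(\frac{\gamma d}{d-4k}\Bigr).
\]
\end{proposition}

\begin{proof}
By Lemma \ref{l:gen},
\[
F(x):=2\sum_{n-k\text{ odd}}a_n\mu_n(k)\frac{x^n}{n!}=c_k\Psi(x)\Theta(x^2/2),\qquad \Psi(x):=\Phi_k(x)-(-1)^k\Phi_k(-x).
\]
We shall show that $|F|$ is larger on the imaginary axis than on the real axis. Let $\lambda\ge2$, $y=\sqrt{\lambda d}$ and $w=y^2/2=\lambda d/2$. We write $U\lesssim V$ if $U\le e^{Cd}V$ with an absolute constant $C$. By Stirling's formula and $(d/k)^k\le e^d$, we have $d^{-k/2}\lesssim c_k\lesssim d^{-k/2}$.

We first estimate $\Theta$. The parameters $p=(k-1)/2$ and $q=(d-k)/2$ of $T$ lie in $[1,d/2]$, so the beta integral satisfies $1\lesssim B(p,q)\le1$. Therefore
\begin{gather*}
\Theta(w)\lesssim e^w\int_0^\infty s^{q-1}e^{-ws}\,ds=e^w\Gamma(q)w^{-q}\le e^w\lambda^{-(d-k)/2},\\
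\Theta(-w)\ge\int_0^{1/\lambda}e^{-wt}t^{p-1}(1-t)^{q-1}\,dt\ge \frac{e^{-d/2}2^{-q}}{p}\lambda^{-p}\gtrsim\lambda^{-(k-1)/2}.
\end{gather*}

Next we estimate $\Psi$. On the real axis,
\[
|\Psi(y)|\le J:=\int_\R(y+|t|)^ke^{-t^2/2}\,dt\le y^k\int_\R e^{k|t|/y-t^2/2}\,dt\lesssim d^{k/2}\lambda^{k/2}.
\]
In the integral defining $\Phi_k(\pm iy)$ we move the path so that it runs from $0$ to $\pm iy$ and then parallel to the positive real axis. This gives
\[
\Phi_k(\pm iy)=(\pm i)^{k+1}J'+\int_0^\infty(t\pm iy)^ke^{-t^2/2}\,dt,\qquad J':=\int_0^ys^ke^{(y-s)^2/2}\,ds,
\]
and hence $|\Psi(iy)|\ge2J'-J$. Since $d/y\le y$,
\[
J'\ge e^w\int_0^{d/y}s^ke^{-sy}\,ds\ge\frac{e^{w-d}}{k+1}\Bigl(\frac dy\Bigr)^{k+1}\gtrsim e^wd^{k/2}\lambda^{-(k+1)/2}.
\]
Thus $J/J'\lesssim e^{-\lambda d/2}\lambda^d$, and $|\Psi(iy)|\ge J'$ as soon as $\lambda$ exceeds an absolute constant.

For such $\lambda$ we have obtained
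\[
|F(iy)|\gtrsim e^{\lambda d/2}\lambda^{-k},\qquad |F(y)|\lesssim e^{\lambda d/2}\lambda^{k-d/2}.
\]
We take $\lambda=\exp(\gamma d/(d-4k))$, so that $\lambda\ge e^\gamma$ and $\lambda^{d/2-2k}=e^{\gamma d/2}$. If the absolute constant $\gamma$ is large enough, then $|F(iy)|\ge2$ and $|F(iy)|\ge2|F(y)|$. Consequently
\begin{equation}\label{e:gap}
|F(iy)|-|F(y)|\ge1.
\end{equation}

Suppose now that $\mu_n(k)>0$ for all $n\le M:=20\lambda d$. The terms of $F$ of degree at most $M$ form a polynomial with nonnegative coefficients, whose modulus at $iy$ is at most its value at $y$. Using $|\mu_n(k)|\le1$ for the remaining terms, $Re^{2yR}\le e^{3yR}\le e^{9y^2+R^2/4}$ and $\E\,e^{R^2/4}=2^{d/2}$, we get
\[
|F(iy)|-|F(y)|\le4\sum_{n>M}a_n\frac{y^n}{n!}\le4\cdot2^{-M}\,\E\bigl[Re^{2yR}\bigr]\le4\cdot2^{d/2}\bigl(2^{-20}e^9\bigr)^{\lambda d}<1.
\]
This contradicts \eqref{e:gap}.
\end{proof}

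\section{The number of exceptional orders of $P_k$}\label{s:count}

We fix $d$ and consider the set of lattice points
\[
\cZ:=\{(k,n): 2\le k\le d-1,\ \mu_n(k)=0\}.
\]
By Theorem \ref{t:parity} and Proposition \ref{p:sign}, every $(k,n)\in\cZ$ satisfies
\begin{equation}\label{e:Z}
4k<d,\qquad k\equiv d \pmod 2,\qquad n=\nu(k)\ge5,\qquad I(k,n-2)>0.
\end{equation}
So the points of $\cZ$ correspond bijectively to the exceptional orders. We order them by their first coordinate. By Proposition \ref{p:sign}(3), the difference between a point of $\cZ$ and an earlier one has the form $2(a,b)$, with integers $1\le a\le d/4$ and $b\ge0$.

The first lemma shows that a given difference can occur only along an algebraic curve.

\begin{lemma}\label{l:transfer}
There is an absolute constant $C_0$ with the following property. For all integers $1\le a\le d/4$ and $b\ge0$ there is a real polynomial $Q_{a,b}$ in two variables, of degree at most $C_0(a+b)$, such that for every $z\in\cZ$:
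\begin{enumerate}
\item $z+2(a,b)\in\cZ$ if and only if $Q_{a,b}(z)=0$;
\item $Q_{a,b}$ does not vanish identically on the line $z+\R(a,b)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $W(k,n)$ be the column vector with entries $I(k,n)$ and $I(k,n-2)$. For $n\ge5$ and $2\le k\le d-3$, Lemma \ref{l:rec} gives
\[
W(k,n+2)=M_1(k,n)W(k,n),\qquad W(k+2,n)=M_2(k,n)W(k,n).
\]
To obtain the second row of $M_2$, we use \eqref{e:kstep} in degree $n-2$ and replace $C_{n-2}I(k,n-4)$ by $A_{n-2}I(k,n)-B_{n-2}I(k,n-2)$. The entries of the $2\times2$ matrices $M_1$ and $M_2$ are rational functions of $(k,n)$, with degrees bounded by an absolute constant. Their denominators are products of $k-1$, $d-k-2$ and of linear functions of $n$ which are positive for $n\ge5$.

Composing $a+b$ of these steps, we find polynomials $S$, $U$ and $Q_{a,b}$ of degree at most $C_0(a+b)$ such that
\[
S(k,n)\,I(k+2a,n+2b)=U(k,n)\,I(k,n)+Q_{a,b}(k,n)\,I(k,n-2)
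\]
and $S(k,n)\ne0$, whenever $n\ge5$, $k\geq 2$ and $k+2a\le d-1$. If $(k,n)\in\cZ$, then $k+2a<3d/4\le d-1$, $I(k,n)=0$ and $I(k,n-2)>0$. This proves (1).

If $Q_{a,b}$ vanished on the line $z+\R(a,b)$, then (1) and induction would give $z+2j(a,b)\in\cZ$ for all $j\ge0$. This is impossible, since the first coordinate stays below $d/4$ on $\cZ$.
\end{proof}

For $N\ge d$ let $\cZ_N:=\{(k,n)\in\cZ: n\le N\}$. We use the following observation twice. Take any subset of $\cZ_N$ and list the differences $2(a,b)$ of its consecutive points. The sum of all the numbers $a+b$ is at most $N$. Hence, for every $H\ge1$, at most $N/H$ of the differences have $a+b>H$. The others take at most $H^2$ different values.

\begin{lemma}\label{l:curve}
A non-zero polynomial of degree $e$ vanishes at no more than $C_1e^2N^{2/3}$ points of $\cZ_N$, where $C_1$ is an absolute constant.
\end{lemma}

\begin{proof}
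After factoring the polynomial over $\C$, it suffices to bound the number of points of $\cZ_N$ on an irreducible curve $\Gamma\subset\C^2$ of degree $e$. We apply the observation to $\cZ_N\cap\Gamma$ with $H=N^{1/3}$.

Assume first that $\Gamma$ is not a line. Then $\Gamma$ is not invariant under a non-zero translation, since an invariant algebraic curve contains a line. By B\'ezout's theorem, $\Gamma$ and $\Gamma-2(a,b)$ have at most $e^2$ common points. So each difference occurs at most $e^2$ times, and $\#(\cZ_N\cap\Gamma)\le1+N/H+e^2H^2$.

Assume now that $\Gamma$ is a line. All the differences are parallel to $\Gamma$, so at most $H$ values with $a+b\le H$ occur. By Lemma \ref{l:transfer}, such a value occurs only at roots of the restriction of $Q_{a,b}$ to $\Gamma$, which is a non-zero polynomial of degree at most $C_0H$. Hence $\#(\cZ_N\cap\Gamma)\le1+N/H+C_0H^2$.
\end{proof}

\begin{proposition}\label{p:count}
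There is an absolute constant $C_2$ such that $\#\cZ_N\le C_2N^{14/15}$ for all $N\ge d$.
\end{proposition}

\begin{proof}
We may assume that $\cZ_N\neq\emptyset$, and we apply the observation to $\cZ_N$ itself, with $H=N^{1/15}$. If $a+b\le H$, then by Lemma \ref{l:transfer} the points $z\in\cZ_N$ with $z+2(a,b)\in\cZ_N$ are zeros of the non-zero polynomial $Q_{a,b}$, of degree at most $C_0H$. By Lemma \ref{l:curve},
\[
\#\cZ_N\le1+\frac NH+H^2\cdot C_1C_0^2H^2N^{2/3}\le(2+C_1C_0^2)N^{14/15}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:count}]
Let $\delta>0$, and let $k\ge3$ be exceptional with $4k\le(1-\delta)d$. By \eqref{e:Z} and Proposition \ref{p:bound}, the point $(k,\nu(k))$ belongs to $\cZ_N$ with $N=20\,d\,e^{\gamma/\delta}$. Allowing for $k=2$, Proposition \ref{p:count} shows that there are at most
\[
1+C_2\bigl(20\,d\,e^{\gamma/\delta}\bigr)^{14/15}
\]
exceptional orders with $4k\le(1-\delta)d$. This is the second assertion.

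Every other exceptional order satisfies $(1-\delta)d<4k<d$, so there are at most $1+\delta d/4$ of them. For $\delta=28\gamma/\log d$ we have $e^{\gamma/\delta}=d^{1/28}$, and the total number is $O(d^{29/30})+O(d/\log d)$.
\end{proof}

\begin{remark}
By Theorems \ref{t:known}, \ref{t:even} and \ref{t:parity}, an exceptional pair $(k,d)\ne(2,14)$ would have $k\ge4$, $d>4k$ and $d\equiv k\pmod 2$, and $d$ would be odd or violate \eqref{e:condition}. Each such pair can be decided by a finite computation: one follows \eqref{e:nstep} up to the first multiplier which is not positive, and checks whether it is zero. Proposition \ref{p:bound} guarantees that this terminates.
\end{remark}

\end{document}
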